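\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{First-Order Thermal Windows and Exact Root Count of the Gap Equation in the Odd-Dimensional Gross--Neveu Model at Imaginary Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homogeneous phase diagram of the large-$N$ Gross--Neveu model, with power divergences subtracted, for every coupling, every imaginary chemical potential and every $d=4k+3\ge7$. There is a tricritical point at the zero of the Clausen function $\Cl_{d-4}$. At critical coupling the thermal window ends in a first-order transition. Its edge is not the zero of $\Cl_{d-2}$, as it is in $d=3$, but lies strictly between the zeros of $\Cl_{d-2}$ and $\Cl_d$. We also count all real and complex solutions of the gap equation on the physical sheet, for any odd $d$ and any cut-off terms. Their number is $(d-1)/2$ or $(d-3)/2$, according to one explicit sign. For the critical periodic and antiperiodic models we prove that all solutions are simple, and we give one large-$d$ formula for all of them.
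\end{abstract}

\section{Introduction}

An imaginary chemical potential $\mu=-i\alpha$ changes the statistics of the fermions of the $U(N)$ Gross--Neveu model. In $d=3$ the critical model acquires a mass inside the thermal window $2\pi/3<\beta\alpha<4\pi/3$ \cite{CPSV,FPV3}. In higher odd dimensions the edges of the window have been identified with zeros of Clausen functions, and the nature of the transition was left open \cite{FPV}. The same gap equations follow from OPE inversion, where a pattern of real and complex roots was observed numerically \cite{PS}; see also \cite{DK1,LP}.

Filothodoros \cite{F1} related the gap equations in different dimensions by a ladder of finite differences and computed the thermal mass at the single point $\beta\alpha=\pi$ for $d=7,11,15$. The large-$d$ behaviour of this real root had been obtained by David and Kumar \cite{DK2}. The sequel \cite{F2} expresses their constants through the Lambert function. It also reports, as an exploratory observation, that the real root doubles and then disappears as $\beta\alpha$ approaches $\pi/2$, and it notes that phase boundaries would require a further stability analysis.

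Here we use the ladder to carry sign information from one dimension to the next, which lets us treat all dimensions at once. We first find the exact number of real solutions and the phase diagram in $d=4k+3$, eqs.~\eqref{realcount} and \eqref{phase}. This proves the doubling seen in \cite{F2} and shows that the window is wider than the one in \cite{FPV}, eq.~\eqref{window}. We then count the complex solutions, eq.~\eqref{count}, and locate them one by one, eq.~\eqref{strips}. Finally we obtain the large-$d$ form of all the roots, of the window edge and of the jump of the mass, eqs.~\eqref{allroots} and \eqref{edge}. We work at $N=\infty$ with a constant condensate $\sigma$.

\section{The Gap Equation in Odd Dimensions}

We write
\begin{equation}
d=2L+1,\qquad \nu=L-\tfrac12,\qquad m=\beta\sigma,\qquad s=m^2,\qquad \phi=\pi-\beta\alpha .
\end{equation}
In units of $T$ the Matsubara frequencies are $\omega_n=2\pi n+\phi$. By symmetry and periodicity we take $0\le\phi\le\pi$. The point $\phi=\pi$ is zero chemical potential. The point $\phi=0$ is the middle of the thermal window, where the gap equation is that of the $O(N)$ model. The effective potential per fermion component is
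\begin{equation}
V=\frac{\sigma^2}{2g}-\frac1{2\beta}\sum_n\int^\Lambda\!\frac{d^{d-1}p}{(2\pi)^{d-1}}\ln\left(p^2+T^2\omega_n^2+\sigma^2\right).
\end{equation}
We differentiate, apply Poisson summation and drop the terms that vanish as $\Lambda\to\infty$. Up to a positive factor the result is $\partial_sV\propto P(s)-H_L(s,\phi)$, with $H_L$ and $P$ as follows.

\subsection{The finite part}

The finite part is
\begin{equation}\label{H}
H_L(s,\phi)=\sum_{n\ge1}\frac{\cos n\phi}{n^{2\nu}}\,f_L(nm)+(-1)^La_Lm^{2\nu},
\end{equation}
where
\begin{equation}\label{fa}
f_L(m)=\frac{2(m/2)^\nu K_\nu(m)}{\Gamma(\nu)},\qquad
a_L=\frac{\pi}{2^{2\nu+1}\Gamma(\nu)\Gamma(\nu+1)} .
\end{equation}
The function $e^mf_L(m)$ is a polynomial of degree $L-1$ with positive coefficients, and $f_L(0)=1$. Thus
\begin{equation}
H_L(0,\phi)=\Cl_{d-2}(\phi),\qquad \Cl_p(\phi)=\sum_{n\ge1}\frac{\cos n\phi}{n^p}\quad(p\text{ odd}).
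\end{equation}
For $d=4k+3$ the function $-H_L(s,0)$ is the remainder $R_{d-2}$ of \cite{F1,F2}. For instance,
\[
H_3(s,0)=\Li_5(e^{-m})+m\Li_4(e^{-m})+\frac{m^2}{3}\Li_3(e^{-m})-\frac{m^5}{90}.
\]
The identity $(m^\nu K_\nu)'=-m^\nu K_{\nu-1}$ gives the known dimensional ladder \cite{Petkou,F1,LP,F2},
\begin{equation}\label{ladder}
\partial_sH_L=-\frac{H_{L-1}}{4L-6}\quad(L\ge2),\qquad H_1=-\tfrac12\ln(2\cosh m-2\cos\phi).
\end{equation}

\subsection{The cut-off part}

The divergent terms are proportional to $\Lambda^{d-2-2j}\sigma^{2j}$ with $0\le j\le L-1$. Together with $1/g$ they form a real polynomial $P$, so the gap equation for $\sigma\ne0$ is
\begin{equation}\label{gap}
H_L(s,\phi)=P(s),\qquad \deg P\le L-1 .
\end{equation}
In the \emph{subtracted model} the terms with $j\ge1$ are cancelled by counterterms, as happens automatically in dimensional regularisation. Then $P$ is a constant $\lambda$, a positive multiple of $\beta^{d-2}(1/g-1/g_*)$, where $g_*$ is the critical coupling. The equation $H_L=0$ at $\lambda=0$ is the one studied in \cite{PS,DK1,LP,DK2,F2}, and at $\phi=0$ it is the condition $R_{d-2}=0$ of \cite{F1}. We use the subtracted model everywhere except in Sec.~\ref{sec:count}, where $P$ is arbitrary.

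\section{Real Solutions and the $d-2$ Thermal Mass}

\subsection{One change of sign}

Since $\Gamma(\nu)f_L(m)=\int_0^\infty\tau^{\nu-1}e^{-\tau-s/4\tau}d\tau$, we have
\begin{equation}\label{heat}
H_L=\frac1{\Gamma(\nu)}\int_0^\infty d\tau\,\tau^{\nu-1}e^{-s/4\tau}u(\tau,\phi)+(-1)^La_Ls^\nu,
\qquad u=\sum_{n\ge1}q^{n^2}\cos n\phi ,
\end{equation}
with $q=e^{-\tau}$. Poisson summation and the Jacobi triple product give
\begin{align}
1+2u&=\sqrt{\pi/\tau}\,\sum_{n\in\mathbb Z}e^{-\omega_n^2/4\tau}\label{poisson}\\
&=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}\cos\phi+q^{4n-2}).\label{jacobi}
\end{align}
For $\phi>0$ eq.~\eqref{poisson} shows that $u\to-1/2$ as $\tau\to0$. In particular \eqref{heat} holds down to $s=0$. By \eqref{jacobi}, $u$ and hence $H_L$ are strictly decreasing in $\phi$. Also $u(\tau,\pi/2)=-q^4+q^{16}-\dots<0$.

We now show that $\partial_\tau u>0$ at every zero of $u$.
\begin{itemize}
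\item \textbf{For $\tau\le\pi/e$:} if $\phi^2\le2\tau$, the $n=0$ term of \eqref{poisson} is already at least $1$, so $u>0$. At a zero we therefore have $\omega_n^2\ge\phi^2>2\tau$ for all $n$. Each term of \eqref{poisson} then has the positive logarithmic derivative $(\omega_n^2-2\tau)/4\tau^2$.
\item \textbf{For $\tau>\pi/e$:} here $q<1/3$. At a zero, $|\cos\phi|\le\sum_{n\ge2}q^{n^2-1}<0.04$, so $\cos2\phi<-0.99$. Also $\sum_{n\ge3}(n^2-1)q^{n^2-4}<0.04$. Hence
\[
\partial_\tau u=\partial_\tau u+u=-\sum_{n\ge2}(n^2-1)q^{n^2}\cos n\phi>(2.97-0.04)\,q^4>0 .
\]
\end{itemize}
So $u$ has at most one zero in $\tau$, and for each $\phi>0$ there is a $\tau_0\in(0,\infty]$ such that
\begin{equation}\label{sign}
\left(\frac1{\tau_0}-\frac1\tau\right)u(\tau,\phi)>0\qquad\text{for all }\tau\ne\tau_0 .
\end{equation}
The value $\tau_0$ is finite exactly when $\phi<\pi/2$.

At $s=0$ these facts show that $\Cl_p$ has a single zero $\theta_p$ in $(0,\pi]$, and that $\theta_p<\pi/2$. At $\phi=\theta_p$ we get
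$\Gamma(\tfrac p2+1)\Cl_{p+2}=\int_0^\infty\tau^{p/2-1}(\tau-\tau_0)\,u\,d\tau>0$. The zeros, which are also studied in \cite{FPV,Etienne}, are therefore ordered:
\begin{equation}\label{order}
\pi/3=\theta_1<\theta_3<\theta_5<\dots<\pi/2 .
\end{equation}

\subsection{The dimensions $d=4k+1$}

Let $L\ge2$ be even, so that the last term of \eqref{heat} is positive. For $\phi=0$ we have $H_L>0$. For $\phi>0$ we use the device behind Laguerre's rule of signs \cite{Polya}. By \eqref{sign}, for all $s\ge0$,
\begin{equation}
\partial_s\!\left(e^{s/4\tau_0}H_L\right)=\frac1{4\Gamma(\nu)}\int_0^\infty\! d\tau\,\tau^{\nu-1}\Big(\frac1{\tau_0}-\frac1\tau\Big)u\;e^{s/4\tau_0-s/4\tau}+a_L\,\partial_s\!\left(e^{s/4\tau_0}s^\nu\right)>0 .
\end{equation}
So $e^{s/4\tau_0}H_L$ increases strictly from $\Cl_{d-2}(\phi)$ to $+\infty$. For $d=5,9,13,\dots$ we conclude:
\begin{equation}\label{even}
\boxed{\begin{aligned}
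\phi\le\theta_{d-2}:&\quad H_L>0\text{ for all }s>0;\\
\phi>\theta_{d-2}:&\quad H_L\text{ has exactly one positive zero }s_d(\phi),\text{ and }\partial_sH_L>0\text{ there.}
\end{aligned}}
\end{equation}

\subsection{The dimensions $d=4k+3$}

Now let $L\ge3$ be odd. Then $H_L\to-\infty$ as $s\to\infty$, uniformly in $\phi$, and $V$ is bounded below. By \eqref{ladder} the slope of $H_L$ is controlled by \eqref{even} in dimension $d-2$.

For $\phi\le\theta_{d-4}$, $H_L$ decreases strictly. The equation $H_L=\lambda$ has one positive solution if $\lambda<\Cl_{d-2}(\phi)$ and none otherwise.

For $\phi>\theta_{d-4}$, $H_L$ increases strictly up to $s=s_{d-2}(\phi)$ and then decreases strictly. With $\lambda_f(\phi)=\max_{s\ge0}H_L$, the positive solutions in this range of $\phi$ are
\begin{equation}\label{realcount}
\boxed{\begin{aligned}
\lambda\le\Cl_{d-2}(\phi):&\quad\text{one};\\
\Cl_{d-2}(\phi)<\lambda<\lambda_f:&\quad\text{two};\\
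\lambda=\lambda_f:&\quad\text{one double solution, at }s=s_{d-2}(\phi);\\
\lambda>\lambda_f:&\quad\text{none}.
\end{aligned}}
\end{equation}
The two branches thus merge exactly at the critical thermal mass of the model in $d-2$ dimensions.

To decide which solution is realised we use
\begin{equation}\label{A}
V(s)-V(0)\propto s\,[\lambda-A(s,\phi)],\qquad
A=\frac1s\int_0^sH_L\,ds'=(4L-2)\,\frac{\Cl_d(\phi)-H_{L+1}(s,\phi)}{s},
\end{equation}
with $A(0,\phi)=\Cl_{d-2}(\phi)$. Define $\lambda_c(\phi)=\max_{s\ge0}A$. For $\lambda>\lambda_c$ the unique global minimum is $s=0$. For $\lambda<\lambda_c$ it is the largest solution of $H_L=\lambda$, because a smaller solution is a local maximum of $V$.

If $\phi\le\theta_{d-4}$, then $A$ decreases. So $\lambda_c=\Cl_{d-2}(\phi)$, and the mass tends to zero as $\lambda\uparrow\lambda_c$.

If $\phi>\theta_{d-4}$, then $s\,\partial_sA=H_L-A$ is positive on $(0,s_{d-2}]$. The maximum of $A$ is therefore reached at some $s_c>s_{d-2}$, where $H_L=A=\lambda_c$. Since $A$ is an average of a nonconstant function, $\lambda_c<\lambda_f$. At $\lambda=\lambda_c$ the minima at $0$ and $s_c$ are degenerate. For all $d=7,11,15,\dots$ we have obtained
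\begin{equation}\label{phase}
\boxed{\begin{aligned}
\phi\le\theta_{d-4}:&\quad\text{a continuous transition at }\lambda_c=\Cl_{d-2}(\phi);\\
\phi>\theta_{d-4}:&\quad\text{a first-order transition with }\Cl_{d-2}(\phi)<\lambda_c<\lambda_f,\\
&\quad\text{at which }s\text{ jumps from }0\text{ to }s_c>s_{d-2}(\phi).
\end{aligned}}
\end{equation}

The two lines meet at $\phi=\theta_{d-4}$. There $\partial_sH_L$ vanishes at $s=0$, while $\partial_s^2H_L$ is a positive multiple of $\Cl_{d-6}(\theta_{d-4})$, which is negative by \eqref{order}. So $V-V(0)$ starts with a positive $\sigma^6$ term and the point is tricritical. At zero chemical potential, $\phi=\pi$, the restoration of the symmetry is first order.

In $d=3$ the function $H_1$ is monotonic for every $\phi$, so the transition is always continuous. In $d=4k+1$, one more application of \eqref{ladder} and Rolle's theorem shows that there are at most three positive solutions at any $\lambda$.

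\section{The Thermal Window at Critical Coupling}

We keep $d=4k+3\ge7$ and set $\lambda=0$. The maxima that define $\lambda_c$ and $\lambda_f$ are reached in a bounded range of $s$ that does not depend on $\phi$. Both functions are therefore continuous and strictly decreasing in $\phi$. We evaluate their signs at three points.
\begin{itemize}
\item At $\phi=\theta_{d-2}$ we have $\phi>\theta_{d-4}$, so \eqref{phase} gives $\lambda_f>\lambda_c>\Cl_{d-2}=0$.
\item At $\phi=\theta_d$, eq.~\eqref{even} in dimension $d+2$ gives $H_{L+1}>0=\Cl_d$ for $s>0$. Hence $A<0$ for $s>0$ by \eqref{A}. Also $A(0)=\Cl_{d-2}(\theta_d)<0$. So $\lambda_c<0$.
\item At $\phi=\pi/2$ we have $u<0$, so $H_L<0$ for all $s\ge0$ and $\lambda_f<0$.
\end{itemize}
It follows that $\lambda_c$ and $\lambda_f$ have unique zeros $\phi_c$ and $\phi_f$, and that
\begin{equation}\label{window}
\boxed{\;\theta_{d-2}<\phi_c<\theta_d,\qquad \phi_c<\phi_f<\pi/2 .\;}
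\end{equation}

The critical gap equation has one positive solution for $\phi\le\theta_{d-2}$, two for $\theta_{d-2}<\phi<\phi_f$, and none for $\phi>\phi_f$. The massive phase is the equilibrium state in the window $|\beta\alpha-\pi|<\phi_c$, and both edges of this window are first-order transitions. The inflection point $\theta_{d-2}$ found in \cite{FPV} is the point where the metastable massless phase becomes unstable.

\paragraph{For $d=7$:} The first few terms of the Clausen series give $\theta_3\simeq1.450$, $\theta_5\simeq1.540$ and $\theta_7\simeq1.563$. The tricritical point is at $\theta_3$, and the edge of the window lies between $\theta_5$ and $\theta_7$. The jump of $m$ there exceeds the positive root of
\[
\Re\left[\Li_3(e^{-m+i\phi_c})+m\Li_2(e^{-m+i\phi_c})\right]+\frac{m^3}{6}=0 .
\]

\section{The Complex Solutions}

The \emph{physical sheet} is the cut plane $\Omega=\mathbb C\setminus(-\infty,-\phi^2]$ of the variable $s$. On it no denominator of the Euclidean propagator vanishes. It consists of the masses with $\Re m>0$, together with the imaginary masses with $|m|<\phi$, where $\pm m$ are identified. We count roots in $s$, with multiplicity.

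\subsection{A bound on the higher windings}

Let $\Re m\ge0$, $m\ne0$, and put $\rho_\nu=K_{\nu+1}(m)/K_\nu(m)$. The Bessel recurrences read
\begin{equation}\label{rho}
\rho_{-1/2}=1,\qquad \rho_\nu=\frac{2\nu}m+\frac1{\rho_{\nu-1}},\qquad \frac{f_L'}{f_L}=-\frac1{\rho_{\nu-1}} .
\end{equation}
By induction $\Re\rho_\nu>0$, and $f_L$ has no zeros in the closed half-plane. On the imaginary axis we use the classical formula \cite[\S10.49(iv)]{DLMF}
\begin{equation}\label{Q}
Q_L(y)\equiv\left|\frac{K_\nu(iy)}{K_{1/2}(iy)}\right|^2=\sum_{j=0}^{L-1}\frac{(2j)!\,(L-1+j)!}{4^j\,(j!)^2\,(L-1-j)!}\;y^{-2j}.
\end{equation}
On this axis \eqref{rho} gives $\Re\rho_\nu=\Re\rho_{\nu-1}/|\rho_{\nu-1}|^2$, so $\Re\rho_\nu(iy)=1/Q_L(y)$.

By \eqref{Q}, $|f_L(iy)|^2$ is a polynomial in $y^2$ of degree $L-1$ with positive coefficients. Thus $|f_L(nm)/f_L(m)|\le n^{L-1}$ on the imaginary axis. This ratio is analytic and bounded in the half-plane, so by the Phragm\'en--Lindel\"of principle the inequality holds there too. For $L\ge2$ the series \eqref{H} therefore converges locally uniformly in $\Re m\ge0$, and
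\begin{equation}\label{E}
H_L=f_L(m)\,[\cos\phi+E(m)]+(-1)^La_Lm^{2\nu},\qquad |E(m)|\le\zeta(L)-1 ,
\end{equation}
where $E$ collects the terms with $n\ge2$.

\subsection{The number of roots for arbitrary cut-off terms}\label{sec:count}

The product formula for $\cosh m-\cos\phi$ gives
\begin{equation}
H_1=\text{const}-\tfrac12\ln(s+\phi^2)-\tfrac12\sum_{n\ne0}\ln\left(1+s/\omega_n^2\right),
\end{equation}
with a real constant. This function is analytic in $\Omega$ and is real only for real $s$, where it decreases from $+\infty$ to $-\infty$. So \eqref{gap} has exactly one root in $d=3$.

Let $L\ge2$. Integrating \eqref{ladder} shows that $H_L$ is analytic in $\Omega$ and real on $(-\phi^2,\infty)$. It is continuous up to each side of the cut, because the logarithmic singularities of $H_1$ are integrable. On the upper side, $\Im H_1$ equals $-\pi/2$ times the number of $n$ with $\omega_n^2<-s$. We integrate $L-1$ times from the tip of the cut and find
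\begin{equation}\label{disc}
\Im H_L(s+i0)=-b_L\sum_{\omega_n^2<-s}(-s-\omega_n^2)^{L-1}<0\qquad(s<-\phi^2),
\end{equation}
with a constant $b_L>0$.

We now apply the argument principle, as in the proof of Levinson's theorem, to $h=(-1)^L(H_L-P)$ in the slit disc $\Omega\cap\{|s|<R\}$. Suppose first that $h(-\phi^2)\ne0$.

For $\Re m\ge0$ we have $f_L=O(|m|^{L-1})$ and $P=O(|m|^{2L-2})$ at large $|m|$. By \eqref{E}, $h=a_Ls^\nu[1+O(R^{-1/2})]$ uniformly on $|s|=R$. Along the upper semicircle $\arg h$ therefore changes from $0$ to $(L-\frac12)\pi+o(1)$.

Along the upper side of the cut $h$ is never real, by \eqref{disc}. So $\arg h$ stays strictly between $(L-1)\pi$ and $L\pi$. At the tip $h$ is real, and $\arg h$ equals $L\pi$ if $H_L-P>0$ there and $(L-1)\pi$ if $H_L-P<0$. The lower half of the contour contributes the same amount, since $h(\bar s)=\overline{h(s)}$. The number $\mathcal N$ of roots of \eqref{gap} on the physical sheet is thus
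\begin{equation}\label{count}
\boxed{\;\mathcal N=\begin{cases}(d-1)/2&\text{if }H_L(-\phi^2,\phi)>P(-\phi^2),\\[2pt] (d-3)/2&\text{if }H_L(-\phi^2,\phi)<P(-\phi^2).\end{cases}\;}
\end{equation}
In the case of equality a root sits at the tip of the cut. Adding a small positive constant to $P$ and using Hurwitz's theorem then gives $\mathcal N\le(d-3)/2$.

The polynomial $P$ can be chosen to agree with $H_L$ at any $L$ positive points. So all $(d-1)/2$ roots can be made real, and the bound of two in \eqref{realcount} does depend on the subtraction.

\subsection{The location of the critical roots}

We return to $P=0$. Let $L\ge2$ and assume
\begin{equation}\label{eps}
\varepsilon\equiv\frac{\zeta(L)-1}{|\cos\phi|}<1 .
\end{equation}
This holds at $\phi=0$ and $\phi=\pi$ in every odd $d\ge5$. Define
\begin{equation}
\Psi(m)=\ln\frac{a_Lm^{2\nu}}{f_L(m)},
\end{equation}
with the branch that is real for $m>0$. By \eqref{rho}, $\Psi'=\rho_\nu$ has positive real part. A difference quotient of $\Psi$ is an average of $\Psi'$ over a segment, so $\Psi$ is one-to-one on $\Re m>0$. This is the Noshiro--Warschawski criterion \cite{Duren}. On the boundary, for $y>0$,
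\begin{equation}\label{chi}
\Im\Psi(\pm iy)=\pm[\nu\pi+\chi_L(y)],\qquad \chi_L(y)=-\arg f_L(iy)=\int_0^y\frac{dt}{Q_L(t)}>0 .
\end{equation}
Moreover $|\Psi|\to\infty$ as $m\to0$ or $m\to\infty$. The image of $\Re m>0$ therefore meets the closed strip $|\Im\Psi|\le\nu\pi$ in a nonempty subset that is both open and closed in the strip. So the image contains the whole strip, and we can use $\Psi$ as a coordinate there.

Let $J$ be the set of integers $j$ with $|j|\le L-1$ and $(-1)^j=(-1)^{L+1}\operatorname{sgn}\cos\phi$. It has $L$ elements if $\cos\phi>0$ and $L-1$ elements if $\cos\phi<0$. For $j\in J$ put
\[
\psi_j=\ln|\cos\phi|+i\pi j,\qquad \ell(m)=\ln\left(1+E(m)/\cos\phi\right).
\]
Then $|\ell|\le-\ln(1-\varepsilon)$ and $|\Im\ell|<\pi/2$, and \eqref{E} becomes
\begin{equation}
H_L=f_L\,(\cos\phi+E)\left(1-e^{\Psi-\psi_j-\ell}\right).
\end{equation}

Take the rectangle in the $\Psi$-plane with centre $\psi_j$, half-height $\pi/2$ and half-width larger than $-\ln(1-\varepsilon)$. It lies in the strip. For $0\le t\le1$ the function $\Psi-\psi_j-t\ell$ has no zero on its boundary. The number of zeros inside is thus the same at $t=1$ as at $t=0$, namely one. This gives a simple root $m_j$ of $H_L$ for each $j\in J$. The rectangles are disjoint, so the roots are distinct. By uniqueness $m_{-j}=\overline{m_j}$, and $m_j$ is real only for $j=0$.

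It remains to see whether there are other roots. For $\cos\phi>0$ we have found $L$ of them, and \eqref{count} allows no more. For $\cos\phi<0$ suppose that $L\ge3$ and $\varepsilon\le1/2$. Since $Q_L$ increases with $L$ and $f_3=e^{-m}(1+m+m^2/3)$,
\[
0<\chi_L(\phi)\le\chi_3(\pi)=\arctan\frac{3\pi}{\pi^2-3}<\frac\pi3 .
\]
At $m=i\phi$ the function $H_L$ is real and the last term of \eqref{E} is imaginary. Hence
\[
H_L(-\phi^2,\phi)\le|f_L(i\phi)\cos\phi|\,\left[\varepsilon-\cos\chi_L(\phi)\right]<0,
\]
and \eqref{count} gives exactly $L-1$ roots.

So if either $\cos\phi>\zeta(L)-1$ with $L\ge2$, or $\cos\phi\le-2[\zeta(L)-1]$ with $L\ge3$, then
\begin{equation}\label{strips}
\boxed{\begin{gathered}
\text{the roots of }H_L\text{ on the physical sheet are exactly the }m_j,\ j\in J;\\
\text{they are simple, and }\ \bigl|\Psi(m_j)-\ln|\cos\phi|-i\pi j\bigr|\le-\ln(1-\varepsilon).
\end{gathered}}
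\end{equation}
This proves the alternation of real and complex masses observed in \cite{PS} and fixes their number.

\paragraph{For $\phi=0$:} There are $(d-1)/2$ roots. In $d=4k+3$ they are one positive mass and $k$ conjugate pairs. In $d=4k+1$ they are $k$ conjugate pairs. In particular $d=9$ has four roots, forming two pairs. (Ref.~\cite{PS} speaks of four pairs there, without specifying a sheet.)

\paragraph{For $\phi=\pi$:} For $d\ge7$ there are $(d-3)/2$ roots. In $d=4k+3$ they are $k$ conjugate pairs. In $d=4k+1$ they are one positive mass and $k-1$ conjugate pairs. In $d=5$ we have $H_2(-\pi^2,\pi)=\zeta(3)>0$, so there are two roots. By \eqref{even} exactly one has $s\ge0$, and by conjugation symmetry the other has real $s<0$. The purely imaginary masses found in \cite{PS} for $d=3$ and $d=5$ thus occur on the physical sheet in no other odd dimension.

\section{The Large-$d$ Limit}

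\subsection{All thermal masses}

We use Debye's expansion \cite[Ch.~10, \S\S7--8]{Olver},
\begin{equation}
K_\nu(\nu x)=\sqrt{\frac{\pi}{2\nu r}}\;e^{-\nu r}\left(\frac{1+r}{x}\right)^{\nu}\left[1+O(\nu^{-1})\right],\qquad r=\sqrt{1+x^2}.
\end{equation}
It is uniform on compact subsets of $\Re x\ge0$ that avoid $x=0$ and the rays $\pm i[1,\infty)$. Let $W$ be the principal branch of the Lambert function, and set
\begin{equation}
w(\xi)=W(2e^{\xi-2}),\qquad x(\xi)=\sqrt{w(w+2)},
\end{equation}
with $x>0$ for real $\xi$. For $\Re\xi<1-\ln2$ the argument of $W$ has modulus below $1/e$. So $w$ and $x$ are analytic there, $|w|<1$ and $r=1+w$.

The quantity $\Im x^2=2\Re r\,\Im w$ has the sign of $\Im e^\xi$. Hence $|\Im\xi|<\pi$ is mapped into $\Re x>0$, and $\Im\xi=\pm\pi$ is mapped into $\pm i(0,1)$. From \eqref{fa} we have $e^\Psi=\pi(m/2)^\nu/[4\Gamma(\nu+1)K_\nu(m)]$. Stirling's formula then gives
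\begin{equation}\label{Psias}
\Psi(\nu x(\xi))=\nu\xi+\ln\frac{\sqrt{1+w(\xi)}}4+O(\nu^{-1}),
\end{equation}
uniformly on compact subsets of $\{\Re\xi<1-\ln2,\ |\Im\xi|\le\pi\}$.

Fix $\phi\ne\pi/2$. For large $d$ eq.~\eqref{strips} applies, and $\Psi(m_j)=\psi_j+O(2^{-L})$. Consider $\Psi(\nu x(\xi))-\Psi(m_j)$ on the boundary of the rectangle $|\Re\xi|\le1/10$, $|\Im\xi|\le\pi$. On the vertical sides its real part has the sign of $\Re\xi$, by \eqref{Psias}. On the horizontal sides its imaginary part has the sign of $\Im\xi$, by \eqref{chi}. It therefore winds once around $0$ and vanishes at some interior point $\xi_j$. Since $\Psi$ is one-to-one, $m_j=\nu x(\xi_j)$.

Eq.~\eqref{Psias} first gives $\xi_j=i\pi j/\nu+O(\nu^{-1})$, and then
\[
\xi_j=\frac{i\pi j}\nu+\frac1\nu\ln\frac{4|\cos\phi|}{\sqrt{1+w(i\pi j/\nu)}}+O(\nu^{-2}).
\]
With $dx/d\xi=x/(2+w)$ we obtain, uniformly in $j\in J$,
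\begin{equation}\label{allroots}
\boxed{\;m_j=\sqrt{w_j(w_j+2)}\left[\nu+\frac1{2+w_j}\ln\frac{4|\cos\phi|}{\sqrt{1+w_j}}\right]+O(d^{-1}),\qquad w_j=W\!\left(2e^{-2+i\pi j/\nu}\right).\;}
\end{equation}
The points $w_j$ fill the closed Szeg\H{o}-type curve $|we^{w+2}|=2$, $|w|<1$. For $j=0$ the formula reads $m_0\simeq0.69486\,L+0.0561+0.3133\ln|\cos\phi|$. This is the result of \cite{DK2,F2} continued to imaginary chemical potential, now with an error bound.

\subsection{The edge of the window and the jump of the mass}

Let $d=4k+3\to\infty$ and $\lambda=0$. From $\Cl_p(\frac\pi2-\delta)=\sin\delta-2^{-p}\cos2\delta+O(3^{-p})$ we get $\frac\pi2-\theta_p=2^{-p}[1+o(1)]$. So \eqref{window} gives $\frac\pi2-\phi_c\ge2^{-d}[1+o(1)]$. We now show that this bound is attained.

For real $m$ all the ratios $\rho$ in \eqref{rho} are at least $1$, because $K_\nu(m)$ increases with $|\nu|$. Therefore $-f'/f\ge m/(d+m)$ for both $f=f_L$ and $f=f_{L+1}$. For $m\ge m_*\equiv d^{3/4}$ it follows that
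\begin{equation}\label{decay}
f_{L+1}(m)\le e^{-\sqrt d/4},\qquad \frac{f_L(nm)}{f_L(m)}\le e^{-\sqrt d/2}\quad(n\ge2).
\end{equation}
By Stirling's formula, $a_{L+1}m_*^{d}$ and $a_Lm_*^{d-2}e^{m_*}$ decay faster than any exponential in $d$.

Take $\phi=\frac\pi2-\kappa2^{-d}$ with fixed $\kappa>1$. Then $\Cl_d(\phi)=[\kappa-1+o(1)]\,2^{-d}$, whereas
\[
|H_{L+1}(m_*^2,\phi)|\le f_{L+1}(m_*)\left[\kappa2^{-d}+\zeta(d)-1\right]+a_{L+1}m_*^d=o(2^{-d}).
\]
By \eqref{A}, $\lambda_c(\phi)>0$ for large $d$, so $\phi<\phi_c$. Since $\kappa>1$ is arbitrary, $\cos\phi_c=2^{-d}[1+o(1)]$.

At $\phi_c$ we have $H_L=f_L\,(\cos\phi_c+E-e^\Psi)$. By \eqref{decay}, $E=o(2^{-d})$ uniformly for $m\ge m_*$. Since $f_L\ge e^{-m}$, also $e^{\Psi(m_*)}=o(2^{-d})$. So $H_L>0$ at $m_*$, and the largest root $m_c$, which is the jump of $m$, exceeds $m_*$. It therefore satisfies $\Psi(m_c)=-d\ln2+o(1)$. As $\Psi$ increases on the real axis, \eqref{Psias} gives $m_c/\nu\to x(-2\ln2)$. We arrive at
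\begin{equation}\label{edge}
\boxed{\;\phi_c=\frac\pi2-\frac{1+o(1)}{2^{d}},\qquad \frac{m_c}{d}\to\frac12\sqrt{w_c(w_c+2)}\simeq0.181,\qquad w_c=W\!\left(\tfrac12e^{-2}\right).\;}
\end{equation}
The true edge is asymptotically four times closer to $\pi/2$ than the Clausen zero $\theta_{d-2}$, and the jump of the mass grows linearly with $d$.

\section{Conclusion}

Two sign properties control the gap equation in all odd dimensions. The thermal kernel changes sign at most once, and the discontinuity across the Matsubara cut never changes sign. Combined with the dimensional ladder, the first property gives the homogeneous phase diagram of the subtracted model in $d=4k+3$, including a tricritical point and first-order window edges that are absent in $d=3$. The second gives the exact number of real and complex solutions for any cut-off terms.

For twists near $\pi/2$, outside the range of \eqref{strips}, we have counted the complex roots but have not located them. This interval of twists shrinks exponentially with $d$. Inhomogeneous condensates and $1/N$ corrections are not addressed here.

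\end{document}
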